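# Gain, localization and oscillation threshold of a random phase-conjugating medium: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the scattering matrix of a uniformly pumped, disordered phase-conjugating medium through that of the unpumped medium at two frequencies. The relation holds for each sample and any number of modes. At nonzero detuning it shows that pumping changes every transmission eigenvalue by only a bounded factor. For weak disorder in one dimension we obtain the joint distribution of all reflected and transmitted intensities, the mean gain at every length, and the asymptotic mean transmittances. For long samples the reflectance distribution is found at any ratio of coupling to disorder. The medium starts to oscillate when the coupling reaches the lowest Andreev level of a Josephson junction with the same disorder. In the localized regime this threshold is exponentially distributed, with the same mean as in a transparent medium.

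---

Gain and multiple scattering together give rise to random lasing, and in a linear medium gain also shortens the localization length [1]. A phase-conjugating medium (PCM) amplifies in a different way. Two pump beams of frequency $\omega_0$ couple a probe at $\omega_0+\delta$ to a conjugate wave at $\omega_0-\delta$, and at sufficient coupling the medium oscillates without mirrors [2]. Phase conjugation survives multiple scattering [3], and much is known about a passive random medium placed in front of a transparent PCM [4].

Localization inside the PCM itself was studied by Blaauboer [5], who treated one dimension (1D) by invariant imbedding. That theory uses imbedding coefficients of the transparent medium and truncates the moment equations. It was found to fail when phase conjugation and disorder are comparable, and the multimode problem and the possibility of random lasing were left open. Here we address three questions: (1) What are the reflection and transmission statistics without these approximations? (2) Can the pump change the localization length, in any dimension? (3) At what coupling does a disordered PCM oscillate?

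We set $c=1$ and $k_0=\omega_0$, and consider a sample $0<x<L$ with $N$ propagating modes at each face. The field $\Psi=(\mathcal E_p,\mathcal E_c^*)$ obeys

$$\left[\nabla^2+k_0^2\big(1+\epsilon(\mathbf r)\big)+2k_0(\delta\sigma_z+\gamma_0\sigma_x)\right]\Psi=0, \tag{1}$$

where $\epsilon$ is the real random part of the dielectric constant and $\gamma_0$ is the coupling due to uniform, undepleted pumps. This is the model of Ref. [5] for $\delta,\gamma_0\ll\omega_0$ [6]. We take $\delta>0$ and define

$$\beta=\sqrt{\delta^2+\gamma_0^2},\qquad q=\frac{\beta-\delta}{\beta+\delta}<1 .$$

The disorder commutes with the coupling, as in Anderson's theory of dirty superconductors [7]. The substitution

$$\mathcal E_p=\frac{\psi_+-\sqrt q\,\psi_-}{\sqrt{1+q}},\qquad \mathcal E_c^*=\frac{\sqrt q\,\psi_++\psi_-}{\sqrt{1+q}} \tag{2}$$

therefore turns (1) into two passive wave equations with the same $\epsilon$, at frequencies $\omega_0\pm\beta$. Their incoming and outgoing amplitudes satisfy $b_\pm=S_\pm a_\pm$, where $S_\pm=S(\omega_0\pm\beta)$ is the unitary and symmetric $2N\times2N$ scattering matrix of the unpumped sample.

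Complex conjugation interchanges incoming and outgoing waves in $\mathcal E_c^*$. Put

$$X=\begin{pmatrix}a_+\\ b_-\end{pmatrix},\quad \mathcal S=\begin{pmatrix}S_+&0\\0&S_-^\dagger\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

By (2), the physical input is $(1+\sqrt qJ\mathcal S)X/\sqrt{1+q}$ and the output is $(\mathcal S+\sqrt qJ)X/\sqrt{1+q}$. The scattering matrix of the PCM is thus

$$\Sigma=\sqrt q\,J+(1+q)\big(\mathcal S^\dagger+\sqrt q\,J\big)^{-1}. \tag{3}$$

With $V=S_-^\dagger S_+$, the probe and conjugate outputs for an incident probe are given by the blocks

$$P=(1+q)S_+(1+qV)^{-1},\qquad C=\sqrt q\,(1-V)(1+qV)^{-1}. \tag{4}$$

They satisfy $P^\dagger P-C^\dagger C=1$. If $e^{i\varphi_j}$ are the eigenvalues of $V$, those of $C^\dagger C$ are

$$G_j=\frac{\gamma_0^2\sin^2(\varphi_j/2)}{\delta^2+\gamma_0^2\cos^2(\varphi_j/2)}\le\frac{\gamma_0^2}{\delta^2}. \tag{5}$$

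Each eigenchannel behaves as a transparent PCM with $2\beta L$ replaced by the random phase $\varphi_j$.

Equation (3) already answers question (2). Let $\Pi$ project on the left face, and write $\mathcal K=(\mathcal S^\dagger+\sqrt qJ)^{-1}$. Since $\Pi$ commutes with $J$,

$$[\Sigma,\Pi]=-(1+q)\,\mathcal K\,[\mathcal S^\dagger,\Pi]\,\mathcal K .$$

The singular values of each commutator are those of its two transmission blocks. These two sets coincide, because $\mathcal S^T=\mathcal S$ and $\Sigma^T=\sigma_z\Sigma\sigma_z$. The singular values of $\mathcal K$ lie between $(1+\sqrt q)^{-1}$ and $(1-\sqrt q)^{-1}$, and $2\sqrt q/(1+q)=\gamma_0/\beta$. Hence

$$\frac{T_j^0}{(1+\gamma_0/\beta)^2}\le T_j\le\frac{T_j^0}{(1-\gamma_0/\beta)^2}. \tag{6}$$

Here $T_j$ are the $2N$ ordered transmission eigenvalues of the PCM, and $T_j^0$ is the ordered union of the passive ones at $\omega_0\pm\beta$. The factors do not depend on $L$, $N$ or the sample. In any dimension, the localization lengths of the PCM are therefore exactly those of the unpumped medium at $\omega_0\pm\beta$.

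We now specialize to 1D, with Gaussian disorder $\langle\epsilon(x)\epsilon(x')\rangle=g\delta(x-x')$. We define $\xi_0=4/gk_0^2\gg1/k_0$ and $l=L/\xi_0$, so that a thin passive slice has mean reflectance $l$. The phase due to free propagation at $\omega_0$ and to forward scattering is common to $\psi_\pm$ and drops out of all intensities. After its removal, the right- and left-moving envelopes obey the standard Stratonovich equations [8]

$$A'=\pm i\beta A+\nu B,\qquad B'=\mp i\beta B+\nu^*A. \tag{7}$$

The complex white noise $\nu$ is the same for both signs, with $\langle\nu(x)\nu^*(x')\rangle=\delta(x-x')/\xi_0$ and $\langle\nu\nu\rangle=0$. The transfer and scattering matrices have the form

$$M=\begin{pmatrix}u&v\\v^*&u^*\end{pmatrix},\qquad S=\frac1{u^*}\begin{pmatrix}-v^*&1\\1&v\end{pmatrix},\qquad |u|^2-|v|^2=1 .$$

With $a=u_+^*u_-$, Eq. (4) gives the amplitudes

$$r_p=-\frac{(1+q)(v_+^*u_-+qv_-^*u_+)}{\Delta},\quad t_p=\frac{(1+q)(u_-+qu_+)}{\Delta},\quad t_c=\frac{\sqrt q\,(1+q)(v_+^*-v_-^*)}{\Delta},$$

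$$\Delta=a\det(1+qV)=a+2q\,(1+\mathrm{Re}\,v_+^*v_-)+q^2a^*. \tag{8}$$

The intensities are $R_p=|r_p|^2$, $T_p=|t_p|^2$, $T_c=|t_c|^2$ and $R_c=R_p+T_p-T_c-1$.

Consider first the regime of Ref. [5], $\beta\xi_0\to\infty$ at fixed $l$ and $q$. In frames rotating as $e^{\pm i\beta x}$ the two noises are $\nu e^{\mp2i\beta x}$. Their integrated cross-correlation is at most $1/2\beta\xi_0$, so they become independent. Thus $(u_\pm,v_\pm)$ are $e^{\pm i\beta L}$ times two independent copies of the solution at $\beta=0$.

For that solution $\arg v$ is uniform and independent of $u$. Write $u=e^{i\eta}\cosh(\rho/2)$, so that the passive transmittance is $T=\cosh^{-2}(\rho/2)$. By (7), $u$ diffuses in $l$ with generator

$$\mathcal L=|v|^2\partial_u\partial_{u^*}+\tfrac12(u\partial_u+u^*\partial_{u^*})=\partial_\rho^2+\coth\rho\,\partial_\rho+\tfrac14\tanh^2(\rho/2)\,\partial_\eta^2 . \tag{9}$$

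The resulting probability density is known [9]:

$$p(\rho,\eta)=\frac{\sqrt2\,\sinh\rho}{(4\pi l)^{3/2}}\sum_{m=-\infty}^{\infty}e^{im\eta-(m^2+1)l/4}\int_\rho^\infty\frac{s\,e^{-s^2/4l}\,ds}{\sqrt{\cosh s-\cosh\rho}}\;\mathsf T_{|m|}\!\left(\frac{\cosh(s/2)}{\cosh(\rho/2)}\right). \tag{10}$$

Here and below $\mathsf T_n$ and $\mathsf U_n$ are Chebyshev polynomials. Equations (8) and (10) give the joint distribution of all four intensities at every length.

For the mean gain all integrals can be done. The result is

$$\langle R_p+T_p\rangle=1+\langle R_c+T_c\rangle=\frac\beta\delta\Big[1+2\sum_{n=1}^\infty(-q)^n\,g_n(2l)\cos2n\beta L\Big], \tag{11}$$

$$g_n(\tau)=e^{-n^2\tau/4}\Big[1-n\sum_k\frac{e^{(k^2-1)\tau/4}-1}{k^2-1}\Big]. \tag{12}$$

The sum runs over $k=1-n,3-n,\dots,n-1$, and a term with $k=\pm1$ means $\tau/4$. For example, $g_1=e^{-\tau/2}$, $g_2=(1-\tau)e^{-\tau}$ and $g_3=3e^{-5\tau/2}-2e^{-3\tau/2}$. At $l=0$, Eq. (11) sums to the transparent value $\beta^2/(\delta^2+\gamma_0^2\cos^2\beta L)$.

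To derive this, note that left–right symmetry gives $\langle R_p+T_p\rangle=\frac12\langle\mathrm{Tr}\,P^\dagger P\rangle$, while by (4)

$$P^\dagger P=\frac\beta\delta\Big[1+\sum_{n\ge1}(-q)^n(V^n+V^{\dagger n})\Big].$$

The traces of $V^n$ are generated by $\ln\det(1+qV)=\ln(\Delta/a)$. Put $v_+^*v_-=b\zeta$, with $b=|v_+v_-|<|a|$ and $\zeta$ uniform on the unit circle. Then $\Delta=a+2q+q^2a^*+qb(\zeta+\zeta^{-1})$.

For small $q$ we expand the logarithm in powers of $(\Delta-a)/a$. Its average over $\zeta$ depends on the coefficients of $\zeta$ and $\zeta^{-1}$ only through their product. We may thus replace these coefficients by $b$ and $q^2b$, and the series still converges because $b<|a|$. With $U=a+b\zeta$ and $\langle\ln(U/a)\rangle_\zeta=0$, this gives

$$\langle\ln\det(1+qV)\rangle_\zeta=\left\langle\ln\frac{U+2q+q^2U^*}{U}\right\rangle_\zeta .$$

Now $U=a+b\zeta$ is the composition rule for two independent samples in series. Hence $U$ is distributed as $e^{-2i\beta L}u^*$ for a single sample of length $2L$ at $\beta=0$. Comparing powers of $q$, and writing $\kappa=\sqrt T$, we find

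$$\langle\mathrm{Tr}\,V^n\rangle=2e^{2in\beta L}g_n(2l),\qquad g_n(\tau)\equiv\langle e^{in\eta}\,\mathsf T_n(\kappa)\rangle_\tau , \tag{13}$$

where the last average is over a passive sample of length $\tau\xi_0$ [10].

On functions $e^{in\eta}F(\kappa)$ the generator (9) acts as $\frac14(1-\kappa^2)[(\kappa\partial_\kappa)^2-n^2]-\frac12\kappa\partial_\kappa$. The Chebyshev differential equation then yields

$$\frac{dg_n}{d\tau}=-\frac{n^2}4g_n-\frac n4h_n,\qquad h_n\equiv\langle e^{in\eta}\kappa\,\mathsf U_{n-1}(\kappa)\rangle_\tau . \tag{14}$$

To find $h_n$, let $w=u+v\zeta$ with $|\zeta|=1$. For small $z$, the residue at $\zeta=-v^*/(u^*-z)$ gives

$$\oint\frac{d\zeta}{2\pi i\zeta}\,\frac{z}{(w^*-z)(1-zw)}=\frac{z}{u^*-2z+z^2u}=\sum_{n\ge1}z^ne^{in\eta}\kappa\,\mathsf U_{n-1}(\kappa).$$

By (7), $w'=\nu\zeta w^*$. In Itô form $d\ln w=\zeta(w^*/w)\,\nu\,dx+d\tau/2$, so $\ln w$ is a circular complex Gaussian with mean $\tau/2$ and variance $\tau$. Therefore

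$$h_n=\sum_{j=0}^{n-1}\langle w^j(w^*)^{j-n}\rangle=\sum_{j=0}^{n-1}e^{(j-n/2)\tau+j(j-n)\tau}=\sum_ke^{(k^2-1-n^2)\tau/4}, \tag{15}$$

with $k=2j-n+1$. Integrating (14) from $g_n(0)=1$ proves (12), and hence (11).

In the same regime, the separate mean transmittances behave for $l\to\infty$ as

$$\frac{\langle T_p\rangle}{\langle T\rangle}\to(1+q^2)\,\frac\beta\delta\left[\frac{2K(q)}\pi\right]^2,\qquad\frac{\langle T_c\rangle}{\langle T\rangle}\to2q\,\frac\beta\delta\left[\frac{2K(q)}\pi\right]^2 . \tag{16}$$

Here $K(q)$ is the complete elliptic integral of modulus $q$, and $\langle T\rangle\simeq\frac12\pi^{5/2}l^{-3/2}e^{-l/4}$ is the passive mean transmittance [11].

To show this, put $\Phi=\arg u_+-\arg u_-$ and $\chi=\arg v_+^*v_-$. Then

$$\Delta/|a|=e^{-i\Phi}+2q\left[\kappa_+\kappa_-+\sqrt{(1-T_+)(1-T_-)}\,\cos\chi\right]+q^2e^{i\Phi},$$

and the modulus of this quantity is at least $(1-q)^2$. Up to errors $O(\kappa_+\kappa_-)$, Eq. (8) therefore gives $T_p=(1+q)^2(f_++q^2f_-)$ and $T_c=q(1+q)^2(f_++f_-)$, where

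$$f_\pm=T_\pm\left|1+2qY_\pm e^{i\Phi}+q^2e^{2i\Phi}\right|^{-2},\qquad Y_\pm=\sqrt{1-T_\pm}\,\cos\chi .$$

Both these errors and the nonzero harmonics in $\Phi$ contribute only $O(e^{-l/2})$ to the averages [12]. The zeroth harmonic of $f$ is

$$T\sum_{n\ge0}q^{2n}\mathsf U_n^2(Y)=\frac{(1+q^2)\,T}{(1-q^2)\left[(1+q^2)^2-4q^2Y^2\right]} .$$

Averaging over $\chi$ gives

$$(1+q)^2\langle f_\pm\rangle=\frac\beta\delta\left\langle\frac{T}{\sqrt{(1-q^2)^2+4q^2T}}\right\rangle+O(e^{-l/2}). \tag{17}$$

As $l\to\infty$, the factor $e^{-s^2/4l}$ in the $m=0$ term of (10) increases to 1. The distribution of $\kappa$, weighted by $T/\langle T\rangle$, then converges to the density $(4/\pi^2)K(\sqrt{1-\kappa^2})$. Its even moments are $\langle\kappa^{2n}\rangle=[(\frac12)_n/n!]^2$. The average on the right of (17), divided by $\langle T\rangle$, thus tends to

$$\frac1{1-q^2}\,{}_3F_2\!\left(\tfrac12,\tfrac12,\tfrac12;1,1;-\frac{4q^2}{(1-q^2)^2}\right)=\left[\frac{2K(q)}\pi\right]^2 .$$

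The last step uses Clausen's identity and Pfaff's transformation for small $q$, and analytic continuation to all $q<1$. This proves (16).

Equations (11) and (16) differ qualitatively from the averages in Ref. [5]. There $\langle T_p\rangle$ decays as $e^{-l}$ and $\langle T_c\rangle$ vanishes, while at large $L$ the expression for $\langle R_c\rangle$ oscillates without damping and takes negative values. We find that both transmittances decay as $l^{-3/2}e^{-l/4}$, with ratio $\langle T_c\rangle/\langle T_p\rangle\to\gamma_0^2/(\gamma_0^2+2\delta^2)$. The conjugate reflectance saturates at $\beta/\delta-1$.

We next let $\beta\xi_0$ be arbitrary, which includes the intermediate regime where the earlier theory breaks down. Equation (6) shows that $L^{-1}\ln(T_p+T_c)\to-1/\xi_0$. Complex conjugation of (7) interchanges the two signs, so probe and conjugate incidence have the same statistics. At every length, $\langle T_p+T_c\rangle/\langle T\rangle$ therefore lies between $(1+\gamma_0/\beta)^{-2}$ and $(1-\gamma_0/\beta)^{-2}$.

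For $L\to\infty$ the passive reflection amplitudes converge to phase factors $r_\pm$ [13]. With $e^{i\varphi}=r_+/r_-$ and $y=\cot(\varphi/2)$, Eq. (5) becomes

$$R_c=R_p-1=\frac{\gamma_0^2}{\delta^2+\beta^2y^2}.$$

By (7), $\varphi$ diffuses with generator $4\sin^2(\varphi/2)\,\partial_\varphi^2+4\beta\xi_0\,\partial_\varphi$. The stationary density of $y$ obeys $(1+y^2)(p'+2\beta\xi_0p)=\text{const}$, whose normalized solution is the known two-frequency distribution [14]

$$p(y)=\frac{2\beta\xi_0}\pi\int_0^\infty\frac{e^{-2\beta\xi_0s}\,ds}{1+(y-s)^2}. \tag{18}$$

This determines the full distribution of both reflectances. Performing the convolution of Lorentzians in $y$ gives the mean,

$$\langle R_c\rangle=\Big(\frac\beta\delta-1\Big)\int_0^\infty\frac{e^{-s}\,ds}{1+s^2/[2(\beta+\delta)\xi_0]^2}. \tag{19}$$

It agrees with (11) for $\beta\xi_0\gg1$ and tends to $\pi\gamma_0^2\xi_0/\delta$ for $\beta\xi_0\ll1$. For a long $N$-mode waveguide the density of the $\varphi_j$ was obtained by Titov and Beenakker [15], and Eq. (5) converts it into the density of reflection eigenvalues of the PCM.

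It remains to find when the stationary solution is stable. We return to arbitrary $N$ and $\epsilon$, and look for solutions $\propto e^{\lambda t}$ without input, so that $\delta=i\lambda$. Let $H_{\rm eff}=H-i\Gamma$ be the operator $-[\nabla^2+k_0^2(1+\epsilon)]/2k_0$ on the sample with outgoing boundary conditions. Here $H$ is Hermitian and the boundary term $\Gamma$ is nonnegative. Equation (1) reads

$$(H-i\Gamma-i\lambda)\mathcal E_p=\gamma_0\mathcal E_c^*,\qquad(H+i\Gamma+i\lambda)\mathcal E_c^*=\gamma_0\mathcal E_p . \tag{20}$$

The combinations $F_1=\mathcal E_p+i\mathcal E_c^*$ and $F_2=i\mathcal E_p+\mathcal E_c^*$ satisfy $HF_1=(\Gamma+\lambda+\gamma_0)F_2$ and $HF_2=-(\Gamma+\lambda-\gamma_0)F_1$. Hermiticity of $H$ gives

$$\lambda^*\|F_1\|^2+\lambda\|F_2\|^2+(F_1,\Gamma F_1)+(F_2,\Gamma F_2)=\gamma_0\big(\|F_1\|^2-\|F_2\|^2\big).$$

If $\mathrm{Re}\,\lambda>0$, the real part forces $\|F_1\|>\|F_2\|$, and the imaginary part then forces $\mathrm{Im}\,\lambda=0$. Every growing mode thus oscillates exactly at the pump frequency.

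For real $\lambda$, Eq. (20) says that $\gamma_0$ is a singular value of $H_{\rm eff}-i\lambda$. Moreover,

$$\|(H_{\rm eff}-i\lambda)\psi\|^2=\|H_{\rm eff}\psi\|^2+2\lambda(\psi,\Gamma\psi)+\lambda^2\|\psi\|^2 .$$

By the min–max principle each singular value increases strictly and without bound for $\lambda\ge0$. The number of growing modes therefore equals the number of singular values of $H_{\rm eff}$ below $\gamma_0$, and the threshold is

$$\gamma_{\rm th}=1/\|H_{\rm eff}^{-1}\| . \tag{21}$$

At $\lambda=0$ we have $q=1$ and $\beta=\gamma_0$. By (4), the successive thresholds are then the positive roots of

$$\det\left[1+S^*(\omega_0-\gamma_0)\,S(\omega_0+\gamma_0)\right]=0 . \tag{22}$$

This is the equation for the Andreev levels $\hbar\gamma_0$ of a long superconductor–normal–superconductor junction with ideal interfaces and zero phase difference [16]. For a diffusive multimode sample with diffusion constant $D$, the known minigap of that junction [17] gives $\gamma_{\rm th}\simeq3.122\,D/L^2$.

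The phases $\varphi_j$, continued from zero, increase with $\gamma_0$ because the time-delay matrix $-iS^\dagger dS/d\omega$ is positive. The medium is stable as long as all $\varphi_j<\pi$ at $\delta=0$. By (5), the gain at $\delta=0$ diverges as $(\gamma_{\rm th}-\gamma_0)^{-2}$ on approaching threshold. This settles the question about random lasing raised in Ref. [5].

In 1D the transparent threshold is $\pi/2L$ [2]. With disorder we find

$$\begin{aligned}
\mathrm{Prob}(\gamma_{\rm th}\le\gamma_0)&\le4\gamma_0L/\pi &&\text{for all } l,\\
\mathrm{Prob}(\gamma_{\rm th}L<\pi/2-s\sqrt l\,)&\to e^{-2s^2} &&\text{for } l\to0,\ s>0,\\
\mathrm{Prob}(\gamma_{\rm th}L>s)&\to e^{-2s/\pi} &&\text{for } l\to\infty .
\end{aligned}\tag{23}$$

For the first line, note that $\varphi_1+\varphi_2=\arg\det V=2(\arg u_+-\arg u_-)$ has mean $4\gamma_0L$. Both phases are nonnegative and one must reach $\pi$, so Markov's inequality gives the bound.

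For the second line, first-order perturbation theory in (7) gives $\varphi_{1,2}=2\gamma_0L\pm|v_+-v_-|+O(l)$, with

$$v_+-v_-=2i\int_0^L\nu(x)\sin[\gamma_0(L-2x)]\,dx .$$

At $\gamma_0L=\pi/2$ this is a circular Gaussian of variance $2l$. Setting the larger phase equal to $\pi$ gives the stated law.

For the third line, fix $\gamma_0L$, so that $\gamma_0\xi_0\to0$. By (18) and [13], $V\to1$ in probability, and each $\varphi_j$ is close to a multiple of $2\pi$. Now close the passive sample with two mirrors. Its levels occur where an eigenphase of $S(\omega)$ passes through $\pi$. Between $\omega_0-\gamma_0$ and $\omega_0+\gamma_0$ these eigenphases advance by a total of $\varphi_1+\varphi_2$ and return almost to their initial values, which are uniformly distributed. With probability tending to one, the PCM is therefore stable precisely when this interval contains no level. Localized levels form a Poisson process of density $L/\pi$ [18], which gives the result.

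The mean of this exponential law is again $\pi/2L$. Although localized resonances are exponentially narrow, they do not lead to an exponentially low threshold, because the pump must also overcome their detuning from $\omega_0$. A typical localized sample is stable only for $\gamma_0\lesssim1/L$. Above threshold, Eqs. (3)–(19) still solve the stationary problem posed in Ref. [5], but a real medium oscillates and depletes the pumps.

To conclude, a uniformly pumped random PCM is equivalent to the passive medium at two frequencies. This equivalence fixes its localization lengths and oscillation threshold for any number of modes, and in 1D it gives the explicit statistics (10)–(12), (16), (19) and (23). Two problems remain. (1) At finite $L$ and $\beta\xi_0\sim1$ we have the exact amplitudes (8) and the bounds (6), but no closed form for the averages. (2) Scattering or depletion of the pumps makes $\gamma_0$ depend on position, and the substitution (2) then no longer decouples the waves.

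---

[1] C. W. J. Beenakker, J. C. J. Paasschens and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996); J. C. J. Paasschens, T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996).

[2] A. Yariv and D. M. Pepper, Opt. Lett. **1**, 16 (1977).

[3] V. E. Kravtsov, V. I. Yudson and V. M. Agranovich, Phys. Rev. B **41**, 2794 (1990); V. I. Yudson and P. Reineker, Phys. Rev. B **45**, 2073 (1992).

[4] J. C. J. Paasschens, M. J. M. de Jong, P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. A **56**, 4216 (1997); K. J. H. van Bemmel, M. Titov and C. W. J. Beenakker, Phys. Rev. B **65**, 174203 (2002).

[5] M. Blaauboer, *Localization in a random phase-conjugating medium*, cond-mat/0007426. The averages compared here are Eqs. (8), (10) and (11) of that paper.

[6] We replace $(k_0\pm\delta)^2(1+\epsilon)$ by $k_0^2(1+\epsilon)\pm2k_0\delta$, write the off-diagonal coupling as $2k_0\gamma_0$, and absorb its phase in $\mathcal E_c$. Amplitudes at the faces are defined with the mode wave numbers at $\omega_0$. These steps require $\delta,\gamma_0\ll\omega_0$ and weak scattering on the scale of a wavelength. Exactness in the text refers to this model.

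[7] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959). The analogy between phase conjugation and Andreev reflection is discussed by D. Lenstra, in *Huygens' Principle 1690–1990* (North-Holland, Amsterdam), and by H. van Houten and C. W. J. Beenakker, Physica B **175**, 187 (1991).

[8] For this diffusion limit and the decorrelation of separated frequencies, see J.-P. Fouque, J. Garnier, G. Papanicolaou and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).

[9] The $m$th term is the heat kernel of the Maass Laplacian of weight $m/2$: J. D. Fay, J. Reine Angew. Math. **293/294**, 143 (1977). For the distribution of the transfer matrix of a disordered wire, see M. Ancliff, arXiv:1602.00373.

[10] Closely related averages describe the level density of a disordered ring. See E. P. Nakhmedov, H. Feldmann and R. Oppermann, cond-mat/9910067.

[11] A. A. Abrikosov, Solid State Commun. **37**, 997 (1981); V. I. Mel'nikov, Sov. Phys. Solid State **23**, 444 (1981).

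[12] Integrating (10) over $\rho$ first gives $\langle\kappa\rangle\le(\pi/l)^{1/2}e^{-l/4}$, which bounds $\langle\kappa_+\kappa_-\rangle$. The Fourier coefficients of $f_\pm/T_\pm$ in $\Phi$ decay geometrically, and $f_\pm$ does not depend on $\rho_\mp$. The $m$th harmonic is thus bounded by a summable constant times $\langle T\rangle\langle e^{im\eta}\rangle$. By (9), $\eta$ is a centered Gaussian given the path of $\rho$. For $m\ne0$, Jensen's inequality then gives $0\le\langle e^{im\eta}\rangle\le\langle e^{2i\eta}\rangle^{1/4}$, and $\langle e^{2i\eta}\rangle=h_2(l)-g_2(l)=(1+l)e^{-l}$.

[13] Attach an independent semi-infinite sample, whose reflection amplitude $\tilde r$ is a uniform phase factor. Then $r(\infty)-r(L)=t^2\tilde r/(1-r'\tilde r)$, so $\langle|r(\infty)-r(L)|^2\rangle=\langle T\rangle$ at either frequency, for every $\beta$.

[14] V. L. Berezinskii and L. P. Gor'kov, Sov. Phys. JETP **50**, 1209 (1979); B. White, P. Sheng, Z. Q. Zhang and G. Papanicolaou, Phys. Rev. Lett. **59**, 1918 (1987).

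[15] M. Titov and C. W. J. Beenakker, Phys. Rev. Lett. **85**, 3388 (2000).

[16] C. W. J. Beenakker, Phys. Rev. Lett. **67**, 3836 (1991).

[17] F. Zhou, P. Charlat, B. Spivak and B. Pannetier, J. Low Temp. Phys. **110**, 841 (1998); D. A. Ivanov, R. von Roten and G. Blatter, cond-mat/0204088. This is the quasiclassical gap edge, valid when $L$ is much larger than the mean free path and much smaller than the localization length.

[18] S. A. Molchanov, Commun. Math. Phys. **78**, 429 (1981). For white-noise disorder with $L\gg\xi_0\gg1/k_0$, see L. Dumaz and C. Labbé, arXiv:2102.09316.
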